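\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\La}{\Lambda}
\newcommand{\wh}{\widehat}
\newcommand{\head}[1]{\paragraph{\textmd{\textit{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Blow-up of analytic solutions to semilinear Kirchhoff equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kirchhoff equation has global solutions for all real-analytic data and all continuous nonnegative tension laws. We prove that this theorem fails after adding a defocusing cubic term, or any polynomial of degree at least two. For a suitable smooth positive tension law, a solution that starts from trigonometric polynomials leaves the energy space in finite time. Finite-time loss of regularity also occurs for uniformly positive laws that are arbitrarily close, in every H\"older norm of exponent less than one, to the classical law.

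In the proof the semilinear term creates a harmonic of a high-frequency wave packet, and the nonlocal term amplifies it into a new packet. This is repeated infinitely many times.

\vspace{3ex}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35L72, 35B44, 35A20, 35R09.
\end{abstract}

\section{Introduction}

Let $\T:=\re/2\pi\mathbb{Z}$, let $m:[0,+\infty)\to[0,+\infty)$ be a continuous function (the tension law), and let $f$ be a real polynomial. We study the equation
\begin{equation}
u_{tt}-m\left(\int_{\T}u_{x}^{2}\,dx\right)u_{xx}+f(u)=0,
\qquad t\geq 0,\quad x\in\T.
\label{K}
\end{equation}
The model case $f(u)=u^{3}$ describes a Kirchhoff string on a nonlinear elastic support. In that case regular solutions conserve the sum of three nonnegative terms
\begin{equation}
\int_{\T}u_{t}^{2}\,dx+\int_{0}^{\sigma(t)}m(\xi)\,d\xi+\frac12\int_{\T}u^{4}\,dx,
\qquad\text{where}\quad
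\sigma(t):=\int_{\T}u_{x}^{2}\,dx.
\label{energy}
\end{equation}

When $f=0$, real-analytic initial data of any size give rise to global analytic solutions. This goes back to Bernstein~\cite{Be}, and was extended by Pohozaev~\cite{Po} and by Arosio and Spagnolo~\cite{AS}. In the final form, due to D'Ancona and Spagnolo~\cite{DS92}, the law $m$ is only required to be continuous and nonnegative. Kajitani and Yamaguti~\cite{KY} extended the theory to operators with analytic coefficients.

When $f$ is nonlinear, the global results known to us need small data, together with dispersion~\cite{DS94} or dissipation~\cite{Gh}. To our knowledge, it has remained undecided whether Bernstein's theorem survives a defocusing term, even for $f(u)=u^{3}$ in one space dimension. A positive answer looks plausible. Each of the two nonlinearities is harmless on its own, the energy bounds $u$ uniformly as soon as $\inf m>0$, and analyticity propagates for wide classes of semilinear hyperbolic equations under a priori bounds (see~\cite{Sp}).

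\head{Previous counterexamples}

Colombini, De Giorgi and Spagnolo~\cite{DGCS} showed that a non-Lipschitz coefficient $c(t)$ can destroy the regularity of solutions to $u_{tt}=c(t)u_{xx}$ by parametric resonance. Ghisi and Gobbino~\cite{GGloss} turned this into derivative loss for Kirchhoff equations with non-Lipschitz $m$. More recently they obtained finite-time blow-up with a smooth and uniformly positive $m$, in the presence of an external force of Gevrey class~\cite{GGroad,GGbill}.

In all these examples the high frequencies are supplied by non-analytic data or by a non-analytic force. For $f=0$ this cannot be avoided: the Fourier coefficients of analytic data are exponentially small, and resonance is too slow to compensate.

\head{Our contribution}

We show that the answer is negative for every polynomial $f$ of degree at least two. There is no external force, and the data are trigonometric polynomials. For example, they can be
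\[
u(0,x)=\sin x+N^{-4}\sin(Nx),\qquad u_{t}(0,x)=\sin x.
\]
In Theorem~\ref{thm:smooth} the law $m$ is smooth and positive, and $\sigma(t)\to+\infty$ in finite time. In Theorem~\ref{thm:holder} the law is an arbitrarily small H\"older perturbation of any given smooth, uniformly positive law, such as $1+\sigma$. The solution then blows up in $H^{r}\times H^{r-1}$ for every $r>3/2$.

Both laws satisfy the assumptions of~\cite{DS92}. We do not settle the case in which $m$ is at the same time smooth and uniformly positive (see section~\ref{sec:final}).

\head{Overview of the technique}

We first regard the coefficient of $u_{xx}$ as a control $c(t)$. If $\sigma$ is increasing, then $m:=c\circ\sigma^{-1}$ turns the controlled solution into a solution to (\ref{K}). This device is taken from~\cite{GGloss}, and the amplification by resonance from~\cite{DGCS}.

The new point is that the equation supplies its own high frequencies. Suppose that $u$ contains a packet with frequency about $\La$ and size $\La^{-\theta}$, and let $d$ be the degree of $f$. Then $f(u)$ generates a packet with frequency about $d\La$. Its size is again a power of $\La$, rather than exponentially small, and a control that is almost Lipschitz amplifies it to the desired size in a time $O(\log^{-2}\La)$. These times are summable. The difficulty is that the term which creates the new packet keeps acting during the amplification, and might cancel it. We exclude this by computing the resonant part of the forcing, and then choosing the starting time and the phase of the control.

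For Theorem~\ref{thm:smooth} we alternate this cascade with phases in which the tension drops almost to zero, so that one of the packets makes $\sigma$ large. A much higher packet must survive each such phase in order to restart the cascade. We fix all the constants first, and place that packet far enough afterwards, as is done for spectral gap data in~\cite{Ma,GGgap}.

\head{Structure of the paper}

Section~\ref{sec:statements} contains the statements. In section~\ref{sec:step} we construct the cascade, and in section~\ref{sec:proofs} we deduce the two theorems. Section~\ref{sec:final} discusses what is left open.

\section{Statements}\label{sec:statements}

We write $u=\sum_{n\in\mathbb{Z}}\wh u_{n}e^{inx}$, and we set
\[
\lambda_{n}:=\max\{1,|n|\},\qquad
\|u\|_{H^{r}}^{2}:=\sum_{n}\lambda_{n}^{2r}|\wh u_{n}|^{2}.
\]
The norm of $L^{2}(\T)$ is denoted by $\|\cdot\|$, and $\sigma(t)$ is always as in (\ref{energy}).

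\begin{defn}[Analytic solutions]
A real solution $u\in C^{\infty}([0,T)\times\T)$ is called \emph{analytic} if for every $T'<T$ there exists $y>0$ such that
\[
\sup_{t\in[0,T']}\sum_{n}e^{y|n|}\left(|\wh u_{n}(t)|+|\wh u_{n}'(t)|\right)<+\infty.
\]
\end{defn}

In the sequel we fix a real polynomial $f$ of degree $d\geq 2$, a number $K\geq 4$, and two real trigonometric polynomials $v_{0}$ and $v_{1}$ such that
\[
\int_{\T}v_{0}'(x)\,v_{1}'(x)\,dx>0.
\]
For large integers $N$ we consider the initial data
\begin{equation}
u(0,x)=v_{0}(x)+N^{-K}\sin(Nx),\qquad u_{t}(0,x)=v_{1}(x).
\label{data}
\end{equation}

\begin{thm}[Blow-up with a smooth positive law]\label{thm:smooth}
Let $\ep>0$, and let $N$ be large enough. Then there exist a function $m:[0,+\infty)\to(0,+\infty)$ of class $C^{\infty}$, which tends to $0$ at infinity, and a time $T\in(0,\ep]$ such that problem (\ref{K}), (\ref{data}) has an analytic solution in $[0,T)$ with
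\[
\lim_{t\to T^{-}}\int_{\T}u_{x}(t,x)^{2}\,dx=+\infty.
\]
\end{thm}

\begin{thm}[Blow-up with a uniformly positive law]\label{thm:holder}
Let $m_{0}\in C^{\infty}([0,+\infty))$ satisfy $\inf m_{0}>0$. For every large enough $N$ there exist a function $m_{N}$ and a time $T_{N}>0$ with the following properties.
\begin{enumerate}
\item[(1)] The function $m_{N}$ is of class $C^{\infty}$ except at one point, and $m_{N}-m_{0}$ has compact support.
\item[(2)] As $N\to+\infty$ we have $T_{N}\to 0$, and $m_{N}-m_{0}\to 0$ in $C^{0,\alpha}([0,+\infty))$ for every $\alpha\in(0,1)$.
\item[(3)] Problem (\ref{K}), (\ref{data}) with $m=m_{N}$ has an analytic solution in $[0,T_{N})$, and
\[
\limsup_{t\to T_{N}^{-}}\left(\|u(t)\|_{H^{r}}+\|u_{t}(t)\|_{H^{r-1}}\right)=+\infty
\qquad\forall r>3/2.
\]
\end{enumerate}
\end{thm}

\begin{rmk}[The assumption on $f$ is sharp]
If $f$ is affine, trigonometric polynomial data reduce (\ref{K}) to a finite system of ordinary differential equations. The quantity $E:=\|u_{t}\|^{2}+\int_{0}^{\sigma}m+\|u\|^{2}$ satisfies $E'\leq C(1+E)$, so the solutions of this system are global for every continuous $m\geq 0$. Hence a polynomial $f$ is compatible with global existence for all such data and all smooth positive laws if and only if it is affine.
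\end{rmk}

\begin{rmk}[Uniqueness]
In both theorems $u$ is the only solution in $C^{0}(H^{3/2})\cap C^{1}(H^{1/2})$ before the blow-up time. Indeed, the proofs show that $m$ is smooth near every value $\sigma(t)$. Let $\tilde u$ be another solution, which agrees with $u$ up to some time, and let $\tilde c$ and $c$ be the two coefficients. Then $\tilde c$ is Lipschitz continuous for a little longer, and $\rho:=\tilde u-u$ solves
\[
\rho_{tt}-\tilde c\,\rho_{xx}=(\tilde c-c)u_{xx}+f(u)-f(\tilde u).
\]
The $L^{2}$ norm of the right-hand side is at most $C\|\rho\|_{H^{1}}$, and the energy estimate gives $\rho=0$.
\end{rmk}

\begin{rmk}[Other domains]
If $f$, $v_{0}$ and $v_{1}$ are odd, then $u$ is odd in $x$, and we obtain the same results in $(0,\pi)$ with Dirichlet conditions. Functions of one variable provide examples on tori of any dimension. In both cases it is enough to rescale the argument of $m$.
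\end{rmk}

\section{Construction of the cascade}\label{sec:step}

\head{The controlled equation}

A \emph{control} is a smooth positive function $c(t)$ on a compact interval, constant near each endpoint. We consider the equation
\begin{equation}
u_{tt}-c(t)u_{xx}+f(u)=0.
\label{C}
\end{equation}
We use two standard facts. For $r\geq 0$ one has
\begin{equation}
\|f(u)\|_{H^{r}}\leq C(1+\|u\|_{H^{r}}),
\label{moser}
\end{equation}
where $C$ depends only on $f$, $r$ and a bound for $\sup|u|$. Smooth data give a unique smooth solution to (\ref{C}), which can be continued as long as it remains bounded.

We introduce the time $s:=\int_{0}^{t}c^{1/2}$, and denote $d/ds$ by a dot. Primes still denote $d/dt$. The \emph{state} of the solution is the sequence
\[
z_{n}:=\frac12\left(c^{1/4}\,\wh u_{n}-\frac{i}{\lambda_{n}}c^{-1/4}\,\wh u_{n}'\right),
\qquad n\in\mathbb{Z}.
\]
Since $u$ is real, we have $\wh u_{n}=c^{-1/4}(z_{n}+\overline{z_{-n}})$ and $\wh u_{n}'=i\lambda_{n}c^{1/4}(z_{n}-\overline{z_{-n}})$. Equation (\ref{C}) becomes
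\[
\dot z_{n}=i\lambda_{n}z_{n}+p\,\overline{z_{-n}}+h_{n},
\qquad
p:=\frac{\dot c}{4c},
\qquad
h_{n}:=\frac{i\,\wh g_{n}}{2\lambda_{n}c^{3/4}},
\qquad
g:=f(u)-c\,\wh u_{0}.
\]
We set $w_{n}:=e^{-i\lambda_{n}s}z_{n}$, and $\zeta_{n}:=(w_{n},\overline{w_{-n}})$ for $n\geq 0$. Then
\begin{equation}
\dot\zeta_{n}=A_{n}\zeta_{n}+F_{n},
\quad
A_{n}:=p\begin{pmatrix}0&e^{-2i\lambda_{n}s}\\ e^{2i\lambda_{n}s}&0\end{pmatrix},
\quad
F_{n}:=\begin{pmatrix}e^{-i\lambda_{n}s}h_{n}\\ e^{i\lambda_{n}s}\overline{h_{-n}}\end{pmatrix}.
\label{system}
\end{equation}
We give $\mathbb{C}^{2}$ the $\ell^{1}$ norm, so that the operator norm of $A_{n}$ is $|p|$. The propagator of $\dot\zeta=A_{n}\zeta$ from time $\tau$ to time $s$ is denoted by $\Phi_{n}(s,\tau)$. A shift of the time origin multiplies each $w_{n}$ by a constant of modulus one. Hence estimates for the increments of $w$ on consecutive intervals can be added.

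\head{Norms and packets}

For $y\geq 0$ and $J\subseteq\{0,1,2,\ldots\}$ we set
\[
\|z\|_{r}^{2}:=\sum_{n}\lambda_{n}^{2r}|z_{n}|^{2},
\qquad
[z]_{y,J}:=\sum_{|n|\in J}e^{y|n|}|z_{n}|,
\]
and we write $[z]_{y}$ when all frequencies are included. The first norm is equivalent to the norm of $(u,u_{t})$ in $H^{r}\times H^{r-1}$. Since the weight $e^{y|n|}$ is submultiplicative, we have
\begin{equation}
\sum_{n}e^{y|n|}\lambda_{n}|h_{n}|\leq C(1+[z]_{y})^{d}.
\label{algebra}
\end{equation}
In both statements the constants depend on upper and lower bounds for $c$, but not on $y$.

Inequality (\ref{algebra}) also holds for the truncated weights $e^{y\min\{|n|,n_{0}\}}$, uniformly in $n_{0}$. With these weights the norms of a smooth solution are finite and continuous in time. Every continuity argument involving $[z]_{y}$ is meant to be carried out with truncated weights, letting $n_{0}\to+\infty$ at the end.

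We have $\sigma'=2\int_{\T}u_{x}u_{xt}\,dx=Q(z)$, where $Q$ is a quadratic form that does not depend on $c$ and is continuous with respect to $\|\cdot\|_{3/2}$. We control its variation by means of
\begin{equation}
\|z(s)-z(0)\|_{3/2}\leq\|w(s)-w(0)\|_{3/2}+2s^{1/6}\|w(0)\|_{5/3}.
\label{Q}
\end{equation}

Given a large integer $\La$, we split the nonnegative integers into the sets
\[
J_{-}(\La):=\{n\leq 3\La/4\},
\qquad
J_{0}(\La):=\{|n-\La|\leq\log^{7}\La\},
\]
and the set $J_{+}(\La)$ of the remaining ones.

\begin{defn}[Type of a state]
A state $z$ is \emph{of type $(\La,\theta,M)$} if, with $y:=\theta\La^{-1}\log\La$, it satisfies
\[
[z]_{y,J_{-}(\La)}\leq M,
\qquad
\frac1M\leq[z]_{y,J_{0}(\La)}\leq M,
\qquad
[z]_{y,J_{+}(\La)}\leq\frac{M}{\La}.
\]
\end{defn}

Such a state contains a packet of size about $\La^{-\theta}$ at frequency $\La$. For $c=c_{0}$ fixed and $N$ large, the data (\ref{data}) are of type $(N,K,M)$ with $M$ independent of $N$.

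\begin{prop}[One step of the cascade]\label{prop:step}
Given $c_{0}>0$ and $M\geq 2$, there exist $\La_{*}$ and $C$ with the following property. Let $z(0)$ be of type $(\La,\theta,M)$ with $c(0)=c_{0}$ and $\La\geq\La_{*}$. Assume that $\theta,\theta'\in[1,K]$ and $\theta'\leq 3\theta/2$, and set $L:=\log\La$.

Then there exist an integer $\La'$ with $|\La'-d\La|\leq dL^{7}$, and a control equal to $c_{0}$ near both endpoints, such that the solution to (\ref{C}) exists in the whole interval and the following statements hold, with $y:=\theta L/\La$ and $y':=\theta'(\log\La')/\La'$.
\begin{enumerate}
\item[(1)] The control lasts at most $CL^{-2}$, and it satisfies $|c-c_{0}|\leq CL^{3}/\La$ and $|c'|\leq CL^{3}$.
\item[(2)] At all times $[z]_{y'}\leq C$, and at the final time
\begin{gather*}
[z]_{y',J_{-}(\La')}\leq[z(0)]_{y,J_{-}(\La)}+CL^{-2},\\
\frac12\leq[z]_{y',J_{0}(\La')}\leq 2,
\qquad
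[z]_{y',J_{+}(\La')}\leq\frac{1}{\La'}.
\end{gather*}
\item[(3)] At all times, and for every $r\in[1,3]$,
\[
\|w(s)-w(0)\|_{r}\leq CL^{-2}(1+\|w(0)\|_{r})+C\La^{r-\theta'}.
\]
\end{enumerate}
\end{prop}

In the proof $\La$ is tacitly assumed to be large, and all constants depend only on $f$, $K$, $c_{0}$ and $M$. We write $J_{-}$, $J_{0}$, $J_{+}$ for the sets associated with $\La$, and $J':=J_{0}(\La')$. Since $yL^{7}\to 0$, the weight $e^{yn}$ is constant up to a factor $1+o(1)$ on $J_{0}$ and on $J'$. The same is true for smaller values of $y$.

\head{Choice of the new frequency}

Let $Z_{\pm}(x):=\sum_{n\in J_{0}}z_{\pm n}(0)e^{inx}$. By the Cauchy--Schwarz inequality, one of these two functions has $L^{2}$ norm at least $e^{-y\La}L^{-7/2}/C$. By H\"older's inequality, $\|Z_{\pm}^{d}\|\geq\|Z_{\pm}\|^{d}/C$. The frequencies of $Z_{\pm}^{d}$ lie within $dL^{7}$ of $d\La$. We can therefore choose $\La'$ in this range so that the coefficients $a_{\pm}$ of $e^{i\La'x}$ in $Z_{\pm}^{d}$ satisfy
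\begin{equation}
\mu L^{-4(d+1)}\leq|a_{+}|+|a_{-}|\leq C\mu,
\qquad\text{where}\quad
\mu:=e^{-y\La'}\geq\tfrac12\La^{-dK}.
\label{seed}
\end{equation}
Since $d\geq 2$ and $\theta'\leq 3\theta/2$, we have $y'\leq 4y/5$. Thus the size that we want to reach,
\[
b_{*}:=e^{-y'\La'}=(\La')^{-\theta'},
\]
satisfies $\mu^{4/5}\leq b_{*}<1$.

\head{Linear estimates}

Let $S:=(dK+5)L^{-2}$. For $s\in[0,S]$ we consider coefficients of the form
\[
c=c_{0}\exp\left(\frac{4L^{3}}{\La'}\chi(s)\sin(2\La's+\phi)\right),
\]
where $\phi\in\re$, and $\chi$ is smooth, takes values in $[0,1]$, vanishes near $s=0$, has total variation at most $2$, and satisfies $|\dot\chi|\leq 2\La$. These coefficients satisfy the bounds in statement~(1). Moreover
\[
p=2L^{3}\chi\cos(2\La's+\phi)+\frac{L^{3}}{\La'}\dot\chi\sin(2\La's+\phi),
\qquad
\int_{0}^{S}|p|\,ds\leq CL.
\]

We set $\Gamma(s):=L^{3}\int_{0}^{s}\chi$. We define the resonant part of $A_{n}$ by $A_{n}^{0}:=0$ for $n\notin J'$, and by
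\[
A_{n}^{0}:=L^{3}\chi\begin{pmatrix}0&e^{i(2(\La'-n)s+\phi)}\\ e^{-i(2(\La'-n)s+\phi)}&0\end{pmatrix}
\qquad\text{for }n\in J'.
\]
Let $\Phi_{n}^{0}$ be its propagator. For $n\in J'$ and $\tau\leq s$, its norm is at most $e^{\Gamma(s)-\Gamma(\tau)}$. Finally, let
\[
\omega_{n}:=\frac{L^{4}}{\min\{|\lambda_{n}-\La'|,\La\}}\leq L^{-3}\quad\text{for }n\notin J',
\qquad
\omega_{n}:=\frac{L^{4}}{\La}\quad\text{for }n\in J'.
\]

An integration by parts shows that $P(\rho):=\int_{\tau}^{\rho}(A_{n}-A_{n}^{0})$ has norm at most $C\omega_{n}/L$. Duhamel's formula and another integration by parts give
\[
\Phi_{n}(s,\tau)-\Phi_{n}^{0}(s,\tau)=P(s)\Phi_{n}(s,\tau)
+\int_{\tau}^{s}\Phi_{n}^{0}(s,\rho)\,(A_{n}^{0}P-PA_{n})(\rho)\,\Phi_{n}(\rho,\tau)\,d\rho.
\]
The norms of $A_{n}$ and $A_{n}^{0}$ have integral at most $CL$, and $\omega_{n}$ is small. It follows that, for $0\leq\tau\leq s\leq S$,
\begin{align}
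\|\Phi_{n}(s,\tau)-\mathrm{Id}\|&\leq C\omega_{n}&&\text{for }n\notin J',
\label{lin-off}\\
\|\Phi_{n}(s,\tau)-\Phi_{n}^{0}(s,\tau)\|&\leq CL^{4}\La^{-1}e^{\Gamma(s)-\Gamma(\tau)}&&\text{for }n\in J'.
\label{lin-on}
\end{align}

\head{Nonlinear a priori estimates}

Let
\[
b(s):=[z(s)]_{0,J'},\qquad\beta(s):=\max_{[0,s]}b.
\]
Since $J'\subseteq J_{+}$, we have $b(0)\leq C\mu/\La<b_{*}$. We work in any interval $[0,s_{*}]\subseteq[0,S]$ where the solution exists and $b\leq 2b_{*}$. We define a continuous nonincreasing function $Y(s)$ by
\[
e^{-Y(s)\La'}=\max\{\mu,\beta(s)/2\}.
\]
Then $y'\leq Y(s)\leq y$ and $[z(s)]_{Y(s),J'}\leq 3$. From (\ref{system}) and (\ref{lin-off}) we obtain
\begin{equation}
|\zeta_{n}(s)-\zeta_{n}(0)|\leq C\omega_{n}|\zeta_{n}(0)|+2\int_{0}^{s}|F_{n}|\,d\tau
\qquad\forall n\notin J'.
\label{off}
\end{equation}
We multiply by $e^{Y(s)n}$ and sum over $n$. Using (\ref{algebra}) and the monotonicity of $Y$, we find
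\[
[z(s)]_{Y(s)}\leq 3+6M+C\int_{0}^{s}\left(1+[z(\tau)]_{Y(\tau)}\right)^{d}d\tau.
\]
Since $S$ is small, a continuity argument yields
\begin{equation}
[z(s)]_{Y(s)}\leq 6M+4,
\qquad
\sum_{n}e^{Y(s)|n|}\lambda_{n}|h_{n}(s)|\leq C.
\label{apriori}
\end{equation}
In particular $u$ is bounded, so the solution exists as long as $s\leq S$ and $b\leq 2b_{*}$.

From (\ref{apriori}) we deduce that
\begin{equation}
\sum_{n\in J'}|F_{n}(s)|\leq\frac{C}{\La}(\mu+\beta(s)).
\label{F-band}
\end{equation}
Together with (\ref{lin-on}), this gives
\[
e^{-\Gamma(s)}\beta(s)\leq\frac{C\mu}{\La}+\frac{C}{\La}\int_{0}^{s}e^{-\Gamma}\beta\,d\tau.
\]
By Gronwall's lemma we conclude that
\begin{equation}
\beta(s)\leq\frac{C\mu}{\La}\,e^{\Gamma(s)}.
\label{upper}
\end{equation}

\head{The resonant part of the forcing}

Let $v$ be the free evolution of the old packet, namely the function with Fourier coefficients
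\[
\wh v_{n}(s):=c_{0}^{-1/4}\left(z_{n}(0)e^{i|n|s}+\overline{z_{-n}(0)}\,e^{-i|n|s}\right)
\qquad\text{if }|n|\in J_{0},
\]
and $\wh v_{n}:=0$ otherwise. Let $f_{d}\neq 0$ be the leading coefficient of $f$. We claim that
\begin{equation}
\left|\wh{f(u)}_{\pm\La'}-f_{d}\,\wh{(v^{d})}_{\pm\La'}\right|\leq C\left(\frac{\mu L^{4}}{\La}+\beta(s)\right).
\label{claim}
\end{equation}

If $\beta(s)>2\mu$, both terms on the left are at most $C\beta(s)$, and the claim is true. Otherwise $Y=y$ in $[0,s]$. Let $u_{-}$ be the part of $u$ with $|n|\in J_{-}$. Then
\[
\sum_{n}e^{y|n|}\left|\wh{(u-u_{-}-v)}_{n}\right|\leq C\left(\frac{L^{4}}{\La}+\frac{\beta(s)}{\mu}\right).
\]
Indeed, the frequencies in $J_{0}$ contribute at most $CL^{4}/\La$, because of (\ref{off}), (\ref{apriori}) and the bound on $|c-c_{0}|$. Those in $J_{+}\setminus J'$ contribute at most $C/\La$, again by (\ref{off}) and (\ref{apriori}). Those in $J'$ contribute at most $C\beta(s)/\mu$.

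The weighted norms of $u$ and $u_{-}+v$ are bounded, so the same estimate holds for $f(u)-f(u_{-}+v)$. Every monomial in $f(u_{-}+v)$ other than $f_{d}v^{d}$ has frequencies of modulus at most $(d-1)(\La+L^{7})+3\La/4<\La'$. This proves (\ref{claim}).

Now we expand the coefficient of $v^{d}$ at the frequency $\pm\La'$. All the $d$ frequencies in each product have the same sign. After multiplication by $e^{-i\La's}$, the products made only of the factors $z_{n}(0)e^{i|n|s}$ add up to the constant $c_{0}^{-d/4}a_{\pm}$. The other products are multiples of $e^{-2i\nu s}$ with $\nu\geq\La/2$, and the sum of their moduli is at most $C\mu$. Therefore
\begin{equation}
F_{\La'}(s)=F_{*}+\widetilde F(s)+O\left(\frac{\mu L^{4}}{\La^{2}}+\frac{\beta(s)}{\La}\right),
\label{forcing}
\end{equation}
where $\widetilde F$ has a primitive of size $O(\mu/\La^{2})$, and
\[
F_{*}:=\frac{if_{d}}{2\La'}\,c_{0}^{-(d+3)/4}\,(a_{+},-\overline{a_{-}}).
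\]
The vector $F_{*}$ does not depend on $\chi$ and $\phi$, and by (\ref{seed}) it satisfies
\begin{equation}
|F_{*}|\geq\frac{\mu}{C\La L^{4(d+1)}}.
\label{Fstar}
\end{equation}

\head{Choice of the control}

By the triangle inequality, there exists $s_{0}\in\{L^{-2},2L^{-2}\}$ such that
\[
V:=\zeta_{\La'}(0)+s_{0}F_{*}
\qquad\text{satisfies}\qquad
|V|\geq\tfrac12L^{-2}|F_{*}|.
\]
We choose $\phi$ so that the linear form $\ell(\xi_{1},\xi_{2}):=\xi_{1}+e^{i\phi}\xi_{2}$ satisfies $|\ell(V)|=|V|$. For the moment we let $\chi$ vanish in $[0,s_{0}]$, increase to $1$ in $[s_{0},s_{0}+1/\La]$, and remain equal to $1$ afterwards.

We have $\ell\circ A_{\La'}^{0}=L^{3}\chi\,\ell$, and hence $\ell\circ\Phi_{\La'}^{0}(s,\tau)=e^{\Gamma(s)-\Gamma(\tau)}\ell$. By (\ref{F-band}) and (\ref{upper}), both $|\zeta_{\La'}(0)|$ and $\int_{0}^{s}e^{-\Gamma}|F_{\La'}|$ are at most $C\mu/\La$. Thus Duhamel's formula and (\ref{lin-on}) give
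\[
e^{-\Gamma(s)}\ell(\zeta_{\La'}(s))=
\ell\left(\zeta_{\La'}(0)+\int_{0}^{s}e^{-\Gamma}F_{\La'}\,d\tau\right)+O\left(\frac{\mu L^{4}}{\La^{2}}\right).
\]
We insert (\ref{forcing}). The term $\widetilde F$ is integrated by parts, using that $e^{-\Gamma}$ is monotone, and the term with $\beta$ is estimated by (\ref{upper}). For $s\geq s_{0}$ we have $\int_{0}^{s}e^{-\Gamma}=s_{0}+O(L^{-3})$, and therefore
\[
e^{-\Gamma(s)}\ell(\zeta_{\La'}(s))=\ell(V)+O\left(L^{-3}|F_{*}|\right)+O\left(\frac{\mu L^{4}}{\La^{2}}\right).
\]
By (\ref{Fstar}) the first term dominates. Hence, for $s\geq s_{0}$ and as long as $b\leq 2b_{*}$,
\[
b(s)\geq\tfrac14L^{-2}|F_{*}|e^{\Gamma(s)}\geq\mu\La^{-3/2}e^{\Gamma(s)}.
\]
At time $S-2/\La$ we have $\Gamma\geq(dK+2)L$, and the right-hand side exceeds $\La^{1/2}/2>2b_{*}$. It follows that $b$ reaches the value $b_{*}$ at a first time $s_{1}<S-2/\La$. By (\ref{upper}) we have $s_{1}>s_{0}+1/\La$.

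We now redefine $\chi$ after $s_{1}$, letting it decrease to $0$ in $[s_{1},s_{1}+1/\La]$, and we end the control at time $s_{1}+2/\La$. The a priori estimates apply to this function $\chi$ as well. From (\ref{system}), (\ref{F-band}) and $|p|\leq CL^{3}$ we obtain that, after $s_{1}$,
\[
|b(s)-b_{*}|\leq CL^{3}\La^{-1}b_{*}.
\]
In particular $b\leq 2b_{*}$ until the end, and the solution exists in the whole interval.

\head{Conclusion}

The bound on $[z]_{y'}$ follows from (\ref{apriori}). At the final time we have $[z]_{y',J'}=1+o(1)$.

Replacing $y$ by $y'\leq 4y/5$ multiplies the weight of every frequency above $3\La/4$ by at most $\La^{-3/20}$. Since $J_{+}(\La')\subseteq J_{+}$, from (\ref{off}) and (\ref{apriori}) we deduce that
\begin{align*}
[z]_{y',J_{+}(\La')}&\leq C\La^{-1}\left(\La^{-3/20}+S\right),\\
[z]_{y',J_{-}(\La')}&\leq(1+CL^{-3})[z(0)]_{y,J_{-}}+C\La^{-3/20}+CS.
\end{align*}
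This proves statement~(2).

The frequencies in $J'$ contribute at most $C\La^{r}b_{*}\leq C\La^{r-\theta'}$ to $\|w(s)\|_{r}$. For the other ones we use (\ref{off}) and (\ref{moser}). We obtain
\[
\|w(s)-w(0)\|_{r}\leq CL^{-3}\|w(0)\|_{r}+C\La^{r-\theta'}+C\int_{0}^{s}(1+\|w\|_{r})\,d\tau,
\]
and statement~(3) follows from Gronwall's lemma. This completes the proof of Proposition~\ref{prop:step}.\qed

\head{Iteration}

Let us start from a state of type $(\La_{0},\theta_{0},M)$, with $\La_{0}$ large, and apply Proposition~\ref{prop:step} repeatedly with $M+1$ in place of $M$. At the $k$-th step we may choose any $\theta_{k}\in[1,K]$ with $\theta_{k}\leq 3\theta_{k-1}/2$. The resulting frequencies $\La_{k}$ and their logarithms $L_{k}$ satisfy
\[
\tfrac32\La_{k}\leq\La_{k+1}\leq(d+1)\La_{k},
\qquad
\sum_{k\geq 0}L_{k}^{-2}\leq\frac{C}{L_{0}}.
\]
By statement~(2), the state after $k$ steps is of type $(\La_{k},\theta_{k},M+1)$, so the process never stops. The total duration is at most $C/L_{0}$.

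Let $w^{j}$ denote the value of $w$ after $j$ steps. By statement~(3) and the discrete Gronwall lemma, at all later times and for $r\in[1,3]$ we have
\begin{equation}
\|w(s)-w^{j}\|_{r}\leq\frac{C}{L_{0}}\left(1+\|w^{j}\|_{r}\right)+C\sum_{k>j}\La_{k}^{r-\theta_{k}}.
\label{iter}
\end{equation}
On the other hand, the Cauchy--Schwarz inequality on $J_{0}(\La_{k})$ gives
\begin{equation}
\|w^{k}\|_{r}\geq C^{-1}\La_{k}^{r-\theta_{k}}L_{k}^{-7/2}.
\label{lower}
\end{equation}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:holder}}

Let $\sigma_{0}:=\|v_{0}'\|^{2}>0$ and $c_{0}:=m_{0}(\sigma_{0})$. We run infinitely many steps from the data (\ref{data}), with $\La_{0}=N$, $\theta_{0}=K$, and
\[
\theta_{k+1}:=\frac32+\frac{2\log L_{k}}{L_{k}}.
\]
We obtain a smooth coefficient $c(t)$ and an analytic solution to (\ref{C}) in an interval $[0,T_{N})$, with $T_{N}\leq C/\log N$. Since $\theta_{k}\to 3/2$, inequality (\ref{lower}) shows that $\|z\|_{r}$ is unbounded for every $r\in(3/2,3]$, and hence for every $r>3/2$.

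Our choice gives $\La_{k+1}^{3/2-\theta_{k+1}}\leq L_{k}^{-2}$. The data are bounded in the norm $\|\cdot\|_{2}$ uniformly in $N$. Thus (\ref{iter}) with $r=3/2$ and (\ref{Q}) imply that, as $N\to+\infty$,
\[
\sigma'(t)=2\int_{\T}v_{0}'v_{1}'\,dx+o(1)
\qquad\text{uniformly in }[0,T_{N}).
\]
Consequently $\sigma$ is increasing, and it is bi-Lipschitz with constants independent of $N$. Its range is contained in $[\sigma_{0},\sigma_{0}+\rho_{N}]$, with $\rho_{N}\to 0$.

Let $G_{N}:=c\circ\sigma^{-1}-c_{0}$ on the range of $\sigma$, and $G_{N}:=0$ elsewhere. This function is a sum of smooth bumps with disjoint supports, one for each step, which accumulate only at $\sigma(T_{N}^{-})$. The $k$-th bump is bounded by $CL_{k}^{3}/\La_{k}$, and its derivative by $CL_{k}^{3}$. Therefore
\[
\|G_{N}\|_{C^{0,\alpha}}\leq C\sum_{k}L_{k}^{3}\La_{k}^{\alpha-1},
\]
which tends to $0$ as $N\to+\infty$ for every $\alpha<1$.

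We fix $\psi\in C_{c}^{\infty}(\re)$ equal to $1$ in $[0,1]$, and we set
\[
m_{N}(\xi):=m_{0}(\xi)+\psi\left(\frac{\xi-\sigma_{0}}{\rho_{N}}\right)(c_{0}-m_{0}(\xi))+G_{N}(\xi).
\]
The middle term has size $O(\rho_{N})$ and a bounded Lipschitz constant, so it also tends to $0$ in $C^{0,\alpha}$. Finally $m_{N}(\sigma(t))=c(t)$, and hence $u$ solves (\ref{K}).\qed

\subsection{Proof of Theorem~\ref{thm:smooth}}

Let $\mathcal{P}=(c_{0},M,R,\eta)$ be a quadruple of positive numbers with $M\geq 2$. We say that a state is \emph{$(\mathcal{P},\La)$-ready} if the current value of $c$ is $c_{0}$, the state is of type $(\La,\theta,M)$ for some $\theta\in[2,K]$, and it satisfies $\|z\|_{2}\leq R$ and $Q(z)\geq\eta$.

\begin{lemma}[One stage]\label{lemma:stage}
For every $\mathcal{P}$ and every $\delta>0$ there exists $\La_{\#}$ with the following property. For every $(\mathcal{P},\La)$-ready state with $\La\geq\La_{\#}$ there exists $\mathcal{P}_{1}=(c_{1},M_{1},R_{1},\eta_{1})$, with $c_{1}\leq c_{0}/2$, such that for arbitrarily large values of $\La^{+}$ one can find a control $c\leq 2c_{0}$, of duration at most $\delta$, for which
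\begin{enumerate}
\item[(1)] the solution exists, is analytic, and satisfies $\sigma'>0$ in the whole interval,
\item[(2)] at the final time $\sigma\geq 1/\delta$, and the state is $(\mathcal{P}_{1},\La^{+})$-ready.
\end{enumerate}
\end{lemma}

The order of the quantifiers is essential: $\mathcal{P}_{1}$ does not depend on $\La^{+}$. In the proof, the constants $C$ and the times $\delta_{1}$, $\delta_{2}$ depend only on $f$, $K$, $\mathcal{P}$ and $\delta$. The constants $C'$ may depend also on the given state. None of them depends on the number $k$ of steps introduced below.

\head{Cascade}

We run $k\geq 3$ steps, starting from $\La_{0}=\La$, with
\[
\theta_{1}=\frac74,\qquad\theta_{2}=\frac52,\qquad\theta_{j}=\frac72\quad\text{for }j\geq 3.
\]
If $\La$ is large enough, this takes a time less than $\delta/3$. From (\ref{iter}) with $j=0$ and $r=5/3$ we obtain
\[
\|w(s)-w(0)\|_{5/3}\leq\frac{C}{\log\La}.
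\]
By (\ref{Q}), it follows that $\sigma'\geq 3\eta/4$ throughout. At the end of the $k$ steps we have
\[
\|z\|_{5/3}\leq C,\qquad\|z\|_{3}\leq C',\qquad\|z\|_{2}\geq\La^{1/5}.
\]
The second bound is (\ref{iter}) with $j=0$ and $r=3$. The third one follows from (\ref{lower}) for the first step, and from (\ref{iter}) with $j=1$ and $r=2$.

\head{Waiting}

We keep $c=c_{0}$ for a short time $\delta_{1}\leq\delta/3$. Now $p=0$, so (\ref{moser}) gives $\|w(s)-w(0)\|_{r}\leq Cs(1+\|w(0)\|_{r})$ for $r\in[1,3]$, with time measured from the beginning of this phase. If $\delta_{1}$ is small enough, in this interval we have
\[
\frac\eta2\leq\sigma'\leq C,\qquad\|z\|_{5/3}\leq C,\qquad\|z\|_{3}\leq C',\qquad\|z\|_{2}\geq\tfrac12\La^{1/5}.
\]
For any control, solutions to (\ref{C}) satisfy
\begin{equation}
\sigma''=2\|u_{xt}\|^{2}-2c\|u_{xx}\|^{2}-2\int_{\T}f'(u)u_{x}^{2}\,dx.
\label{virial}
\end{equation}
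Averaging over the waiting interval, we find that the mean value of $\|u_{xt}\|^{2}-c_{0}\|u_{xx}\|^{2}$ is bounded in modulus by $C$. The sum $\|u_{xt}\|^{2}+c_{0}\|u_{xx}\|^{2}$ is at least $\La^{2/5}/C$. Hence, for $\La$ large, there is a time at which
\begin{equation}
\|u_{xt}\|\geq\La^{1/6}.
\label{kinetic}
\end{equation}
We stop waiting at that time, and we call it $t=0$.

\head{Release of the tension}

We apply in $[0,\delta_{2}]$ a nonincreasing control from $c_{0}$ to some $c_{1}\leq c_{0}/2$, where $\delta_{2}\leq\delta/3$. Since $c'\leq 0$, the energies
\[
E_{r}:=\|u_{t}\|_{H^{r}}^{2}+\|u\|_{H^{r}}^{2}+c\|u_{x}\|_{H^{r}}^{2}
\]
satisfy $E_{r}'\leq C(1+E_{r})$ as long as $\sup|u|\leq C$. We have $E_{2/3}(0)\leq C$, and $H^{2/3}$ embeds into $L^{\infty}$. Thus, if $\delta_{2}$ is small enough, the solution exists in $[0,\delta_{2}]$ and satisfies
\[
\sup|u|\leq C,\qquad E_{2}\leq C',
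\]
with constants that do not depend on the control.

The bound on $E_{2}$ gives $\|u_{xx}\|\leq C'$ and $c^{1/2}\|u_{xxx}\|\leq C'$. We can therefore fix the control, independently of $k$, with $\int_{0}^{\delta_{2}}c\,dt$ so small that
\begin{equation}
2\int_{0}^{\delta_{2}}c\|u_{xx}\|^{2}\,dt\leq\frac\eta8,
\qquad
\delta_{2}\int_{0}^{\delta_{2}}c\|u_{xxx}\|\,dt\leq 1.
\label{small}
\end{equation}
From now on the constants $C'$ may depend also on this control.

Let $D(t):=\max_{[0,t]}\sigma'\geq\eta/2$. In $[0,t]$ we have $\sigma\leq C+\delta_{2}D(t)$. We integrate (\ref{virial}) from a time where this maximum is attained up to $t$, and we use (\ref{small}). If $\delta_{2}$ was chosen small enough, we obtain
\[
\sigma'(t)\geq D(t)-\frac\eta8-C\delta_{2}\left(1+\delta_{2}D(t)\right)\geq\frac{D(t)}{2}\geq\frac\eta4.
\]
In particular $\sigma$ is still increasing. Moreover
\[
u_{x}(\delta_{2})=u_{x}(0)+\delta_{2}u_{xt}(0)+\int_{0}^{\delta_{2}}(\delta_{2}-t)\left(cu_{xxx}-f'(u)u_{x}\right)dt.
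\]
By (\ref{kinetic}), (\ref{small}) and the monotonicity of $\sigma$, this implies
\[
\delta_{2}\La^{1/6}\leq C\sigma(\delta_{2})^{1/2}+1.
\]
Hence $\sigma(\delta_{2})\geq 1/\delta$ if $\La$ is large enough. This is the last condition on $\La_{\#}$.

\head{Survival of the highest packet}

Let us consider the waiting and release phases together. They start from a state of type $(\La_{k},7/2,M+1)$. During these phases we have
\[
c_{1}\leq c\leq c_{0},\qquad\int|p|\,ds=\frac14\log\frac{c_{0}}{c_{1}},\qquad\|z\|_{2}\leq C'.
\]
In particular $[z]_{0}\leq C'$, and all the propagators $\Phi_{n}$ and their inverses are bounded by $C'$.

Let $y_{k}:=\frac72L_{k}/\La_{k}$, and let $n_{1}$ be an integer with $y_{k}n_{1}\leq 1$. The frequencies $|n|\leq n_{1}$ contribute at most $e[z]_{0}$ to $[z]_{y_{k}}$. For the other ones we use Duhamel's formula and the factor $\lambda_{n}$ in (\ref{algebra}). We obtain
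\[
[z(s)]_{y_{k}}\leq C'+\frac{C'}{n_{1}}\int\left(1+[z]_{y_{k}}\right)^{d}d\tau,
\]
where the integral runs from the beginning of the waiting phase to $s$. We fix $n_{1}$ so large, depending only on the constants $C'$, that a continuity argument gives $[z]_{y_{k}}\leq C'$. This bound holds for all $k$ such that $y_{k}n_{1}\leq 1$, and hence for all large $k$.

By (\ref{algebra}), the total contribution of the nonlinear term to the frequencies above $3\La_{k}/4$ is then at most $C'/\La_{k}$ in the weighted norm. At the final time we have therefore, for large $k$,
\[
\frac{1}{C'}\leq[z]_{y_{k},J_{0}(\La_{k})}\leq C',
\qquad
[z]_{y_{k},J_{+}(\La_{k})}\leq\frac{C'}{\La_{k}}.
\]
The final state is $(\mathcal{P}_{1},\La_{k})$-ready, with $\eta_{1}=\eta/4$ and with $c_{1}$, $M_{1}$, $R_{1}$ independent of $k$. Since $\La_{k}\to+\infty$, Lemma~\ref{lemma:stage} is proved.

\head{Conclusion}

The data (\ref{data}), with $c_{0}=1$, are $(\mathcal{P},N)$-ready for some $\mathcal{P}$ independent of $N$. For $N$ large we apply Lemma~\ref{lemma:stage} infinitely many times, with $\delta=2^{-j}\ep$ at stage $j\geq 1$. At each stage we first obtain $\mathcal{P}_{1}$, and then we choose $\La^{+}$ larger than the threshold $\La_{\#}$ required by $\mathcal{P}_{1}$ and by the next value of $\delta$.

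The controls join into a smooth positive function $c(t)$ in an interval $[0,T)$, with $T\leq\ep$ and $c(t)\to 0$ as $t\to T^{-}$. The corresponding solution to (\ref{C}) is analytic, and it satisfies $\sigma'>0$ and $\sigma(t)\to+\infty$. Hence $\sigma$ is a diffeomorphism from $[0,T)$ onto $[\sigma(0),+\infty)$.

We set $m:=c\circ\sigma^{-1}$ on this half-line, and $m:=1$ in $[0,\sigma(0)]$. Since $c=1$ near $t=0$, the function $m$ is smooth. It is positive, it tends to $0$ at infinity, and $u$ solves (\ref{K}).\qed

\section{Final comments}\label{sec:final}

\head{Smooth and uniformly positive laws}

We do not know whether analytic solutions to (\ref{K}) can blow up when $f(u)=u^{3}$ and $m(\sigma)=1+\sigma$, or when $m$ is any other smooth law with $\inf m>0$. The conclusion of Theorem~\ref{thm:smooth} is impossible in that case, because by (\ref{energy}) the quantity $\sigma$ can diverge only if $m$ is integrable. The method of Theorem~\ref{thm:holder} does not apply either. If $\sigma$ is monotone and bounded, and $m$ is positive and Lipschitz continuous, then $\log c$ has bounded variation and the total amplification is finite.

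Theorem~\ref{thm:holder} does restrict any positive result. For $m(\sigma)=1+\sigma$ there can be no lower bound on the life span that is uniform on a H\"older neighborhood of $m$ and on a neighborhood of the data in a Sobolev space.

\head{Non-polynomial terms}

We used that $f$ is a polynomial in (\ref{claim}), where the highest harmonic does not involve the low frequencies. For a function such as $f(u)=\sin u$ all the harmonics are modulated by the low-frequency part of the solution, and our proof does not cover this case.

\end{document}
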